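\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corr}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{hypo}{Assumption}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Stochastic Second-Order Model of Shapes]{Sharp Regularity and Convergence Rate for a Stochastic Second-Order Model of Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the geodesic equations of shapes with a space-time white noise added to the momentum. We prove that they have a unique global solution as soon as the vector fields are of class $C^{2,1}$, in every dimension and for shapes parameterized by an arbitrary measure space. The landmark approximations converge to this solution, and we find the exact order of the error. The regularity assumption is optimal among those that do not depend on the dimension: for each $r<3$ we build a space of $C^r$ vector fields for which the approximations do not converge in law. The main tool is an algebra of functions that is stable under composition with the vector fields and whose unit ball has bounded Gaussian width.
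\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Longitudinal studies in computational anatomy record the same organ at several ages, and their statistical analysis calls for random models of growth. In the framework of \emph{large deformation by diffeomorphisms} \cite{Younes}, a shape $q:M\to\R^d$ is moved by vector fields from a reproducing kernel Hilbert space $V$, and the geodesics obey Hamilton's equations. In connection with shape splines, Trouv\'e and Vialard \cite{TV} proposed to let a random force act on the momentum:
\begin{equation}\label{model}
\begin{cases}
dp_t=-\partial_qH(p_t,q_t)\,dt+f\,dB_t\,,\\
dq_t=\partial_pH(p_t,q_t)\,dt\,.
\end{cases}
\end{equation}
Here $B$ is a cylindrical Brownian motion on $L^2(M,\R^d)$ and $f$ is the local intensity of the noise. The resulting shapes are $C^1$ in time.

For finitely many landmarks, \eqref{model} is an ordinary SDE. For a curve or a surface, the momentum is as rough as a white noise, and it has to be paired with functions of $q_t$ that themselves depend on this noise. Vialard \cite{Vialard} solved this problem on the torus $M=T_m$ with Haar-type spaces $F_s$, which have roughly half a derivative in each coordinate. He obtained global solutions and the almost sure convergence of the dyadic landmark approximations. His theorem is stated for $V\hookrightarrow C_b^{m+1}$, and the Lipschitz estimate on which it rests (at the end of his Section 4) asks for $m+2$ derivatives of the kernel in each variable. It states no rate, and the extension to Dirac masses and to general Radon measures is left open there.

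To our knowledge, this theorem has not been improved since. Later work concerns landmarks \cite{MS,HS}, or noises that are smooth vector fields on the ambient space \cite{AHS,SYB}, where the above difficulty is absent. Two questions therefore remain:
\begin{itemize}
\item how smooth must $V$ be, and must this smoothness grow with the dimension?
\item how fast do the landmark approximations converge?
\end{itemize}
Without noise, $C^{1,1}$ vector fields are enough. Our answer to the first question is the following.

\emph{Uniformly in the dimension, white noise costs exactly one more derivative.}

More precisely, we prove the following results.
\begin{itemize}
\item If $V\hookrightarrow C_b^{2,1}$, then \eqref{model} has a unique global solution for every $\sigma$-finite measure space $(M,\mu)$, every measurable initial shape and every $f\in L^2(\mu)$ (Theorem \ref{main}).
\item The error made with landmarks is at most of the order of the error made on the data. For the usual smooth kernels this order is exact (Theorem \ref{lower}). For an $m$-dimensional shape and $N$ landmarks it is $N^{-1/m}$.
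\item For the Sobolev spaces $V=H^s$, the usual admissibility condition $V\hookrightarrow C^1_b$ is already sufficient (Theorem \ref{sobolev}).
\item It is not sufficient in general. If $2<r<3$ and $4r(r-2)<m(3-r)$, there is a space $V\hookrightarrow C_b^r$ for which the dyadic approximations of a flat $m$-dimensional shape do not converge in law (Theorem \ref{counter}). Every $r<3$ is reached for $m$ large, and $r=2.1$ is reached for curves.
\end{itemize}
For $m\geq2$, our assumption on $V$ is weaker than both conditions of \cite{Vialard}. For $m=1$ it is weaker only than the second one. Theorem \ref{counter} shows that the first one, $V\hookrightarrow C^2_b$, does not suffice for curves once $f$ is allowed to be matrix valued. Very rough initial momenta need a smoother $V$, see Remark \ref{rough}.

As in \cite{Vialard}, we look for an algebra of test functions that is stable under composition and on which the white noise acts. Spaces defined by smoothness force a dependence on the dimension. We generate the algebra from $V$ itself instead, and we control its Gaussian width. This relies on Talagrand's majorizing measure theorem \cite{Talagrand}, through the argument of Maurer's chain rule \cite{Maurer}. Function spaces generated by repeated composition, and the Rademacher complexity of flows, have been considered in learning theory \cite{EMW,VKWN}. Theorem \ref{sobolev} is of a different nature: it follows the method of Ebin and Marsden \cite{EM}, used for stochastic Euler equations in \cite{MMS}, and its analytic input comes from \cite{BEK,BV}.

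\vspace{0.2cm}
\noindent
Section \ref{landmarks} recalls the landmark system and writes \eqref{model} in terms of the flow. The spaces $Q$ and $P$ are built in Section \ref{spaces}, and Section \ref{noise} shows that the noise is a continuous path in $P$. The main theorem is proved in Section \ref{solutions} and applied in Section \ref{applications}. Section \ref{counterexample} contains the counterexample, and Section \ref{conclusion} lists what remains open.

\section{The stochastic model for landmarks}\label{landmarks}
Let $V$ be a Hilbert space of vector fields on $\R^d$ such that $|u|_\infty,|Du|_\infty\leq K|u|_V$, and let $k$ be its kernel. Let $(M,\mu)$ be a $\sigma$-finite measure space. The cylindrical Brownian motion $B$ is a family of real Brownian motions $B(h)$, linear in $h\in L^2(\mu,\R^d)$, with $\E\, B_t(h)^2=t|h|_{L^2}^2$. The initial shape $q_0:M\to\R^d$ is measurable, and $f\in L^2(\mu,\R^{d\times d})$. We write $|f|$ for the Hilbert--Schmidt norm of the matrix $f$.

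Suppose first that $q_0$ takes finitely many values $x_i$, on sets $A_i$. Then $\beta^i_t=\int_{A_i}f\,dB_t$ are independent Brownian motions with covariances $\Sigma_i=\int_{A_i}ff^Td\mu$. The Hamiltonian is $H=\frac12|v|_V^2$ with $v=\sum_jk(\cdot,q_j)p_j$, and \eqref{model} reads
\begin{equation}\label{land}
dq_i=v(q_i)\,dt\,,\qquad dp_i=-Dv(q_i)^Tp_i\,dt+d\beta^i\,,\qquad q_i(0)=x_i\,.
\end{equation}
Some of the $A_i$ may be empty. The following energy bound is due to \cite{TV,Vialard}. We recall its proof because we need constants that do not depend on the number of landmarks.

\begin{prop}\label{energy}
If $k$ is $C^2$, then \eqref{land} has a unique global solution, and
$$\Prob\Big(\sup_{t\leq T}|v_t|_V\geq R\Big)\leq R^{-2}\big(|v_0|_V^2+K^2T|f|_{L^2}^2\big)\,.$$
\end{prop}

\begin{proof}
The coefficients are locally Lipschitz. Let $\tau_R$ be the first time at which $|v_t|_V\geq R$. Before $\tau_R$ the velocities are bounded and the $p_i$ solve linear equations with bounded coefficients, so no explosion occurs. The drift preserves $H$, and It\^o's formula gives
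$$d|v|_V^2=2\sum_i\langle v(q_i),d\beta^i\rangle+\sum_i\mathrm{tr}\big(k(q_i,q_i)\Sigma_i\big)\,dt\,.$$
The last sum is at most $K^2|f|^2_{L^2}$. We take expectations at time $T\wedge\tau_R$ to get the bound, and $R\to\infty$ rules out explosion.
\end{proof}

\subsection{Toward the general system}
For a general shape we have $q_t=\phi_t\circ q_0$, where $\phi$ is the flow of the vector field $v$. The momentum is only ever paired with functions of $q_0$. We therefore record it through its image under $q_0$, which is a linear form on functions $g:\R^d\to\R^d$. For landmarks this image is $\sum_ip_i(t)\delta_{x_i}$. The initial momentum $\pi_0$ and the noise are gathered in the \emph{forcing}
\begin{equation}\label{forcing}
\pi_t=\pi_0+\xi_t\,,\qquad\langle\xi_t,g\rangle=B_t(f^Tg\circ q_0)\,.
\end{equation}
With this convention, \eqref{model} becomes
\begin{equation}\label{lifted}
\begin{cases}
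\partial_t\phi_t=v_t\circ\phi_t\,,\quad\phi_0=\id\,,\\
\langle v_t,u\rangle_V=\langle p_t,u\circ\phi_t\rangle\quad\text{for all }u\in V\,,\\
p_t=\pi_t-\int_0^t(Dv_s\circ\phi_s)^Tp_s\,ds\,.
\end{cases}
\end{equation}
We call $(q_0,f,\pi_0)$ the \emph{data}. They are \emph{landmark data} if $q_0$ takes finitely many values and $\pi_0$ is a finite sum of Dirac masses. In that case \eqref{land} solves \eqref{lifted}.

To read \eqref{lifted} in general, we need an algebra $Q$ that contains $u\circ\phi_t$ and $Du\circ\phi_t$, and such that $\xi$ is a continuous path in its dual.

\section{The spaces $Q$ and $P$}\label{spaces}
From here to the end of Subsection \ref{rate} we work under the following assumption.

\begin{hypo}\label{C21}
$V\hookrightarrow C^{2,1}_b$. That is, for some $K$, each component $\partial^\nu u^a$ with $|\nu|\leq2$ of each $u\in V$ is bounded by $K|u|_V$ and is $K|u|_V$-Lipschitz.
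\end{hypo}

Let $\mc F$ be the set of functions $K^{-1}\partial^\nu u^a$ with $|\nu|\leq2$, $a\leq d$ and $|u|_V\leq1$. By the Riesz theorem, $\mc F$ is a finite union of sets $\{\langle u,\kappa(\cdot)\rangle_V:|u|_V\leq1\}$, where $\kappa:\R^d\to V$ is bounded by $1$ and $1$-Lipschitz. The letter $C$ denotes constants that may depend on $d$ and $K$.

\subsection{Gaussian width}
Let $\zeta=(\zeta_i)$ be independent standard Gaussian variables.

\begin{defi}
The width of a set $\mc G$ of real functions on $\R^d$ is
$$w(\mc G)=\sup\ \E\sup_{g\in\mc G}\Big|\sum_ia_i\zeta_ig(x_i)\Big|\,,$$
where the first supremum is over finite families $x_i\in\R^d$, $a_i\in\R$ with $\sum a_i^2\leq1$.
\end{defi}

The width is subadditive under unions and continuous along increasing unions. It is unchanged by taking the absolutely convex hull or the pointwise closure.

We use the following consequence of the majorizing measure theorem \cite{Talagrand}, see \cite[Theorem 3 and (7)]{Maurer}. Let $Y\subset\R^n$ be finite, and let $(X_y)_{y\in Y}$ satisfy $\Prob(X_y-X_{y'}>s)\leq2e^{-s^2/(2|y-y'|^2)}$ for $s>0$ and $y\neq y'$. Then, with a universal constant $C$ and for any $y_0\in Y$,
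\begin{equation}\label{talagrand}
\E\sup_{y}(X_y-X_{y_0})\leq C\,\E\sup_y\langle\zeta,y\rangle\,.
\end{equation}
The next lemma is a Hilbert space form of the chain rule of \cite{Maurer}.

\begin{lm}\label{chain}
Let $\mc G\ni0$ be a set of functions $\R^d\to[-1,1]$. Let $\Phi_i$ be $L$-Lipschitz maps from $[-1,1]^e$ to a Hilbert space, with $|\Phi_i(0)|\leq1$. If $\sum a_i^2\leq1$, then
$$\E\sup_{\eta\in\mc G^e}\Big|\sum_ia_i\zeta_i\Phi_i(\eta(x_i))\Big|\leq1+CeL\,w(\mc G)\,.$$
\end{lm}

\begin{proof}
We may assume that $\mc G$ is finite and that no $a_i$ vanishes. The norm to be estimated depends on $\eta$ only through $y=(a_i\eta(x_i))_i$, and we call it $X_y$. We have $|X_y-X_{y'}|\leq|Z|$, where $Z$ is a centered Gaussian vector with $\sigma^2=\E|Z|^2\leq L^2|y-y'|^2$. Diagonalizing the covariance and using convexity gives $\E\, e^{|Z|^2/(4\sigma^2)}\leq\sqrt2$. Hence \eqref{talagrand} applies to $X/(\sqrt2L)$. Finally $\E X_0\leq1$ and $\E\sup_y\langle\zeta,y\rangle\leq e\,w(\mc G)$.
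\end{proof}

\subsection{An algebra generated by $V$}
Given $\mc G$, let $\mc T(\mc G)$ be the set of all functions
$$gg'\qquad\text{and}\qquad2^{-j}F\circ(\id+2^j\eta)\,,$$
where $g,g'\in\mc G$, $F\in\mc F$, $\eta\in\mc G^d$ and $j\geq0$ is an integer.

\begin{prop}\label{ball}
There exist $c>0$ and an absolutely convex, pointwise closed set $\mc U$ of $1$-Lipschitz functions $\R^d\to[-1,1]$ such that
$$1\in\mc U\,,\qquad c\,\mc T(\mc U)\subset\mc U\,,\qquad w(\mc U)\leq3\,.$$
\end{prop}

\begin{proof}
Let $\mc G\ni0$ consist of $1$-Lipschitz functions bounded by $1$. The elements of $\mc T(\mc G)$ are bounded by $1$ and $(1+\sqrt d)$-Lipschitz. We claim that
\begin{equation}\label{step}
w(\mc T(\mc G))\leq C_d\,(1+w(\mc G))\,.
\end{equation}
For the products, we apply Lemma \ref{chain} to $\Phi_i(s,t)=st$. For the compositions, we fix one of the maps $\kappa$ and set
$$S_j=\sup_{\eta\in\mc G^d}\Big|\sum_ia_i\zeta_i\,2^{-j}\kappa\big(x_i+2^j\eta(x_i)\big)\Big|_V\,.$$
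Lemma \ref{chain} with $L=1$ gives $\E S_j\leq1+Cd\,w(\mc G)$. Moreover $S_j$ is a $2^{-j}$-Lipschitz function of $\zeta$, so $\E|S_j-\E S_j|\leq2^{-j}$ by the Gaussian Poincar\'e inequality. Therefore $\E\sup_jS_j\leq3+Cd\,w(\mc G)$, which proves \eqref{step}.

Take $c=\min\big(1/(2C_d),1/(1+\sqrt d)\big)$. Let $\mc U_0$ be the set of constants in $[-1,1]$, and let $\mc U_{n+1}$ be the absolutely convex hull of $\{1\}\cup c\,\mc T(\mc U_n)$. These sets increase, and they consist of $1$-Lipschitz functions bounded by $1$. Since $w(\mc U_{n+1})\leq1+\frac12(1+w(\mc U_n))$, their widths are at most $3$. The operations defining $\mc T$ are continuous for pointwise convergence, so the pointwise closure $\mc U$ of $\bigcup_n\mc U_n$ has the required properties.
\end{proof}

We set $|g|_0=\inf\{\lambda>0:g\in\lambda\,\mc U\}\in[0,\infty]$. For vectors and matrices we take the maximum over the entries. This norm controls the sup norm and the Lipschitz constant. Choosing $2^j$ comparable to $1+|\eta|_0$ in Proposition \ref{ball}, we get
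\begin{equation}\label{algebra}
|gg'|_0\leq C|g|_0|g'|_0\,,\qquad|\partial^\nu u\circ(\id+\eta)|_0\leq C|u|_V(1+|\eta|_0)\quad(|\nu|\leq2)\,.
\end{equation}
By the Hahn--Banach theorem, $|g|_0$ is a supremum of finite linear combinations of values of $g$. Thus bounds on $|\cdot|_0$ pass to pointwise limits, and the triangle inequality holds for pointwise integrals.

\begin{defi}
Let $Q$ be the algebra of $C^1$ functions with $|g|_1=\max(|g|_0,|Dg|_0)<\infty$. Let $P$ be the closure, in the dual of $Q^d$, of the finite sums $\sum p_i\delta_{x_i}$. For $\pi\in P$ we also set
$$|\pi|_*=\sup\{\langle\pi,g\rangle:g\in Q^d,\ |g|_0\leq1\}\in[0,\infty]\,.$$
\end{defi}

We have $|\pi|_P\leq|\pi|_*$, and $|\cdot|_*$ is a supremum of continuous linear forms on $P$. The Dirac mass at $x$ is a bounded Lipschitz function of $x$. Hence $P$ is separable and contains every finite vector measure $\pi$, with $|\pi|_*$ bounded by a multiple of the total variation. A matrix $A$ with entries in $Q$ acts on $P$ by $\langle A^T\pi,g\rangle=\langle\pi,Ag\rangle$, and
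\begin{equation}\label{mult}
|A^T\pi|_P\leq C|A|_1|\pi|_P\,,\qquad|A^T\pi|_*\leq C|A|_0|\pi|_*\,.
\end{equation}

\begin{prop}\label{flows}
Let $v,v'\in C([0,T],V)$ be bounded by $R$, with flows $\phi,\phi'$. With a constant $C$ depending also on $R$ and $T$, we have for all $u\in V$
\begin{gather}
|u\circ\phi_t|_1+|Du\circ\phi_t|_1\leq C|u|_V\,,\qquad|u\circ\phi_t-u\circ\phi_s|_1\leq C|t-s|\,|u|_V\,,\label{f1}\\
|\phi_t-\phi'_t|_0\leq C\int_0^t|v_s-v'_s|_V\,ds\,,\label{f2}\\
|u\circ\phi_t-u\circ\phi'_t|_0+|Du\circ\phi_t-Du\circ\phi'_t|_0\leq C|u|_V|\phi_t-\phi'_t|_0\,.\label{f3}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{algebra} and induction, the Picard iterates $\eta^{n+1}_t=\int_0^tv_s\circ(\id+\eta_s^n)\,ds$ starting from $\eta^0=0$ satisfy $|\eta_t^n|_0\leq e^{CRt}-1$. They converge pointwise, so $|\phi_t-\id|_0\leq C$, and $|\partial^\nu u\circ\phi_t|_0\leq C|u|_V$ for $|\nu|\leq2$. The Picard series of the linear equation $\partial_tD\phi=(Dv\circ\phi)D\phi$ then gives $|D\phi_t|_0\leq C$. The first bound in \eqref{f1} follows from the chain rule. The second follows from $\partial_t(u\circ\phi)=(Du\circ\phi)(v\circ\phi)$.

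For $|\nu|\leq1$ we write
$$\partial^\nu u\circ\phi_t-\partial^\nu u\circ\phi'_t=\int_0^1D\partial^\nu u\circ\big(\phi_t'+\theta(\phi_t-\phi_t')\big)\,d\theta\cdot(\phi_t-\phi_t')\,,$$
and \eqref{algebra} gives \eqref{f3}. The function $t\mapsto|\phi_t-\phi'_t|_0$ is Lipschitz, and by \eqref{f3} it is at most $C\int_0^t(|v_s-v_s'|_V+|\phi_s-\phi_s'|_0)\,ds$. Gronwall's lemma gives \eqref{f2}.
\end{proof}

\section{The cylindrical Brownian motion as a path in $P$}\label{noise}
We measure the distance from the data $(q_0,f,\pi_0)$ to other data $(q_0',f',\pi_0')$ by
\begin{equation}\label{eps}
\ve=|\pi_0-\pi_0'|_P+|f-f'|_{L^2}+\big|\,|f|\,(1\wedge|q_0-q_0'|)\big|_{L^2}\,.
\end{equation}

\begin{prop}\label{noiseprop}
There is an adapted process $\xi$ with continuous paths in $P$ that satisfies \eqref{forcing} almost surely for each $g\in Q^d$. Moreover
$$\E\sup_{t\leq T}|\xi_t|_*\leq C\sqrt T\,|f|_{L^2}\,.$$
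If $\xi'$ is associated with $(q_0',f')$, then for all $l\geq2$,
\begin{equation}\label{noisediff}
\Big|\sup_{t\leq T}|\xi_t-\xi_t'|_P\Big|_{L^l(\Omega)}\leq C\sqrt{lT}\,\Big(|f-f'|_{L^2}+\big|\,|f|\,(1\wedge|q_0-q_0'|)\big|_{L^2}\Big)\,.
\end{equation}
\end{prop}

\begin{proof}
Let $a:M\to\R^d$ take finitely many values $x_i$, on sets $A_i$, and let $h\in L^2(\mu,\R^d)$. Put
$$Z_t=\sup_{g\in\mc U}|B_t((g\circ a)h)|=\sup_{g\in\mc U}\Big|\sum_ig(x_i)B_t(\mathbf 1_{A_i}h)\Big|\,.$$
Since $w(\mc U)\leq3$, we have $\E Z_T\leq3\sqrt T|h|_{L^2}$. The variable $Z_T$ is a $\sqrt T|h|_{L^2}$-Lipschitz function of a standard Gaussian vector, and $Z$ is a submartingale. Gaussian concentration and Doob's inequality give
\begin{equation}\label{basic}
\Big|\sup_{t\leq T}Z_t\Big|_{L^l(\Omega)}\leq C\sqrt{lT}\,|h|_{L^2}\,.
\end{equation}

Assume first that $q_0$ and $q_0'$ take finitely many values. The bound on $|\xi_t|_*$ is \eqref{basic}, applied to each component of $g$. The contribution of $f-f'$ to \eqref{noisediff} is bounded in the same way, so we may take $f'=f$. On the set $\{|q_0-q_0'|>1\}$, we apply \eqref{basic} to $q_0$ and to $q_0'$ separately. On its complement, we write
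$$g\circ q_0-g\circ q_0'=\int_0^1Dg\big(q_0'+\theta(q_0-q_0')\big)(q_0-q_0')\,d\theta\,.$$
If $|g|_1\leq1$, the entries of $Dg$ lie in $\mc U$. For each $\theta$ we apply \eqref{basic} with $a=q_0'+\theta(q_0-q_0')$, absorbing the factor $q_0-q_0'$ into $h$. Minkowski's inequality gives \eqref{noisediff}.

In general, we take finitely valued maps $q_0^n$ that converge pointwise to $q_0$. By \eqref{noisediff} and dominated convergence, the processes $\xi^n$ form a Cauchy sequence in $L^2(\Omega,C([0,T],P))$. Their limit satisfies \eqref{forcing} and \eqref{noisediff}. The bound on $|\xi_t|_*$ follows from lower semicontinuity and Fatou's lemma.
\end{proof}

\section{Solutions to the SDE}\label{solutions}
A \emph{solution} with forcing $\pi$ is a continuous path $(v,p)$ in $V\times P$ that satisfies \eqref{lifted}. We first study the dependence on $\pi$, which involves no probability. In this section constants may depend on $R$ and $T$.

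Let $v\in C([0,T],V)$ be bounded by $R$, and let $L_tp=(Dv_t\circ\phi_t)^Tp$. By \eqref{mult} and \eqref{f1}, the operators $L_t$ are uniformly bounded for both $|\cdot|_P$ and $|\cdot|_*$. The map $t\mapsto L_tp$ is continuous in $P$ when $p$ is a finite sum of Dirac masses, hence for all $p\in P$. So for $\pi\in C([0,T],P)$, the linear equation $p_t=\pi_t-\int_0^tL_sp_s\,ds$ has a unique continuous solution $p=p[v,\pi]$. Its Picard series gives
\begin{equation}\label{linear}
|p_t|_P\leq C\sup_{s\leq t}|\pi_s|_P\,,\qquad|p_t|_*\leq C\sup_{s\leq t}|\pi_s|_*\,.
\end{equation}
We define $\Psi(v,\pi)_t\in V$ by
$$\langle\Psi(v,\pi)_t,u\rangle_V=\langle p[v,\pi]_t,u\circ\phi_t\rangle\,.$$
This is linear in $\pi$, and continuous in $t$ by \eqref{f1}. Solutions correspond exactly to fixed points $v=\Psi(v,\pi)$.

\begin{lm}\label{key}
Let $v,v'\in C([0,T],V)$ be bounded by $R$. Let $\pi,\pi'\in C([0,T],P)$, and assume that $\Gamma=\sup_{t\leq T}|\pi_t|_*$ is finite. Then
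\begin{multline*}
|p[v,\pi]_t-p[v',\pi']_t|_P+|\Psi(v,\pi)_t-\Psi(v',\pi')_t|_V\\
\leq C\Big(\Gamma\int_0^t|v_s-v_s'|_V\,ds+\sup_{s\leq t}|\pi_s-\pi_s'|_P\Big)\,.
\end{multline*}
\end{lm}

\begin{proof}
By linearity, \eqref{linear} and \eqref{f1}, replacing $\pi'$ by $\pi$ costs at most the last term. So let $\pi'=\pi$, $p=p[v,\pi]$ and $p'=p[v',\pi]$. We have $p-p'=p[v',\varrho]$ with $\varrho_t=-\int_0^t(L_s-L_s')p_s\,ds$. By \eqref{mult}, \eqref{f1}--\eqref{f3} and \eqref{linear},
$$|(L_s-L_s')p_s|_P\leq C|Dv_s\circ\phi_s-Dv_s'\circ\phi_s'|_0\,|p_s|_*\leq C\Gamma\Big(|v_s-v_s'|_V+\int_0^s|v-v'|_V\Big)\,.$$
With \eqref{linear}, this bounds $|p_t-p_t'|_P$. Finally,
$$|\langle p_t,u\circ\phi_t\rangle-\langle p_t',u\circ\phi_t'\rangle|\leq|p_t|_*\,|u\circ\phi_t-u\circ\phi_t'|_0+|p_t-p_t'|_P\,|u\circ\phi_t'|_1\,,$$
and Proposition \ref{flows} concludes.
\end{proof}

Only one of the two forcings needs the stronger norm, and their difference is measured in the weaker one. This is what allows the rate \eqref{noisediff} to reach the solutions. For two sets of data we put
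$$D=\sup_{t\leq T}|\pi_t-\pi_t'|_P\,,\qquad\mc E=\sup_{t\leq T}\big(|v_t-v_t'|_V+|p_t-p_t'|_P+|\phi_t-\phi_t'|_\infty\big)\,.$$

\begin{theo}\label{main}
Let $V\hookrightarrow C_b^{2,1}$ and let $(M,\mu)$ be $\sigma$-finite. Consider data with $q_0$ measurable, $f\in L^2(\mu,\R^{d\times d})$, and $\pi_0\in P$ such that $|\pi_0|_*<\infty$ (for instance a finite measure).
\begin{enumerate}
\item Almost surely, \eqref{lifted} has exactly one solution on $[0,\infty)$. This solution is adapted.
\item For each $T$ there is an almost surely finite random variable $\Lambda$ such that, for any other such data, $\mc E\leq\Lambda D$ on the event $\{\Lambda D\leq1\}$.
\item Consider a sequence of such data, for instance landmark data, whose distances \eqref{eps} satisfy $0<\ve_n\to0$. Then $\mc E_n/\ve_n$ is bounded in probability. If $\ve_n\sqrt{\log n}\to0$, then $\mc E_n=O(\ve_n\sqrt{\log n})$ almost surely.
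\end{enumerate}
\end{theo}

\begin{proof}
Fix $T$. By Proposition \ref{noiseprop}, $\Gamma$ is almost surely finite. Let $\Pi_R$ be the projection onto the ball of radius $R$ in $V$. By Lemma \ref{key}, the map $v\mapsto\Psi(\Pi_Rv,\pi)$ is a contraction of $C([0,T],V)$ for the norm $\sup_te^{-\lambda t}|v_t|_V$ with $\lambda>C\Gamma$. Let $v^R$ be its fixed point. Any solution bounded by $R$ equals $v^R$, which proves uniqueness. Conversely, $v^R$ is a solution if it is bounded by $R$.

The map $\Psi$ does not anticipate. It is also jointly continuous, by Lemma \ref{key} and the density of the paths with $\Gamma<\infty$. So the Picard iterates are adapted, and so is $v^R$. For two forcings, Lemma \ref{key} and Gronwall's lemma give
\begin{equation}\label{trunc}
\sup_{t\leq T}|v^R_t-(v')^R_t|_V\leq Ce^{C\Gamma T}D\,.
\end{equation}

Choose landmark data with $\ve_n\to0$. They exist by the definition of $P$ and by dominated convergence, and their initial energies are bounded. By Proposition \ref{energy}, their truncated solutions $v^{n,R}$ are bounded by $R$ with probability at least $1-C'/R^2$, where $C'$ depends neither on $n$ nor on $R$. By \eqref{noisediff} and \eqref{trunc}, $v^{n,R}\to v^R$ uniformly in probability. Hence
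$$\Prob\Big(\sup_{t\leq T}|v_t^R|_V\leq R\Big)\geq1-C'/R^2\,.$$
Letting $R\to\infty$, we obtain almost surely a solution $v=\lim_Rv^R$ on $[0,T]$. Since $T$ is arbitrary, (1) is proved.

For (2), let $R$ be the smallest integer with $R\geq1+\sup_{t\leq T}|v_t|_V$. If the right-hand side of \eqref{trunc} is at most $1$, then $(v')^R$ is bounded by $R$, so it equals $v'$. Then \eqref{trunc}, Lemma \ref{key} and \eqref{f2} give $\mc E\leq\Lambda D$, where $\Lambda$ depends only on $R$, $T$ and $\Gamma$.

For (3), \eqref{noisediff} gives $|D_n|_{L^l(\Omega)}\leq C\sqrt l\,\ve_n$. The case $l=2$ proves the first claim. With $l=2\log n$, Markov's inequality gives $\Prob(D_n>C\ve_n\sqrt{\log n})\leq n^{-2}$ for a larger $C$, and the Borel--Cantelli lemma proves the second.
\end{proof}

The shapes themselves satisfy $|q_t-q_t'|\leq\mc E+\mathrm{Lip}(\phi_t)\,|q_0-q_0'|$ at every point of $M$. Since $\mu$ is arbitrary, the theorem covers the noises carried by Dirac masses or by general Radon measures that were asked for in \cite{Vialard}.

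\begin{rem}\label{rough}
If $V\hookrightarrow C_b^{l+2}$ with $l\geq1$, then $\pi_0$ may be any compactly supported distribution of order $l$. Indeed, replace $|g|_0$ by $\max(|g|_0,|g|_{C^l_b})$. Proposition \ref{flows} remains true, by the classical $C^l$ estimates for flows. The norms $|\cdot|_P$ and $|\cdot|_*$ decrease, so Proposition \ref{noiseprop} remains true. Such a distribution has $|\pi_0|_*<\infty$, and it lies in $P$ because it is a limit of finite sums of Dirac masses in the dual of $C_b^{l+1}$. The proof above is then unchanged. This covers the initial momenta $p_0\in F_{-s}$ of \cite{Vialard} when $V$ is smooth enough.
\end{rem}

\section{Applications}\label{applications}
\subsection{The order of the landmark error}\label{rate}
Let $\pi_0$ be the image under $q_0$ of $p_0\,\mu$, with $p_0\in L^1(\mu,\R^d)$. Any finitely valued map $q_0^n$ defines landmark data, with the same $f$ and with $\pi_0^n$ the image of $p_0\,\mu$ under $q_0^n$. We then have
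$$|\pi_0-\pi_0^n|_P\leq C\int_M|p_0|\,(1\wedge|q_0-q_0^n|)\,d\mu\,.$$
Theorem \ref{main} immediately gives the following.

\begin{corr}
Let $M=[0,1]^m$ with the Lebesgue measure. Let $q_0$ be Lipschitz, $p_0\in L^1$ and $f\in L^2$, and let $q_0^n$ be the average of $q_0$ on the $N=2^{nm}$ dyadic cubes. Then $N^{1/m}\mc E_n$ is bounded in probability, and $\mc E_n=O(N^{-1/m}\sqrt{\log\log N})$ almost surely. The same holds if $f$ is Lipschitz and is also replaced by its averages.
\end{corr}

We now bound the error from below, for kernels such that
\begin{equation}\label{nondeg}
|k(\cdot,x)a-k(\cdot,y)a|_V\geq c_0\,(1\wedge|x-y|)\,|a|\qquad(x,y,a\in\R^d)
\end{equation}
with $c_0>0$. The Gaussian and Cauchy kernels satisfy this condition.

\begin{theo}\label{lower}
In the setting of Theorem \ref{main}, assume \eqref{nondeg}. Consider data $(q_0^n,f,\pi_0^n)$, and put $e_n=\big|\,|f|\,(1\wedge|q_0-q_0^n|)\big|_{L^2}$. Suppose that $0<e_n\to0$ and $|\pi_0-\pi_0^n|_P=O(e_n)$. Then, for any $T>0$, both $e_n^{-1}\sup_{t\leq T}|v_t-v_t^n|_V$ and its inverse are bounded in probability as $n\to\infty$.
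\end{theo}

\begin{proof}
The upper bound is in Theorem \ref{main}. Define $\iota:P\to V$ by $\langle\iota\pi,u\rangle_V=\langle\pi,u\rangle$. If $v'$ is bounded by $R$, then \eqref{linear} and \eqref{f1} give
$$|\Psi(v',\varrho)_t-\iota\varrho_t|_V\leq Ct\sup_{s\leq t}|\varrho_s|_P\,.$$
We write $v-v^n=\Psi(v,\pi)-\Psi(v^n,\pi)+\Psi(v^n,\pi-\pi^n)$ and apply Lemma \ref{key} to the first difference. On the event $\{\Lambda D_n\leq1\}$ we obtain
\begin{equation}\label{shorttime}
|v_t-v_t^n|_V\geq|\iota(\pi_t-\pi_t^n)|_V-\Lambda'\,t\,D_n\,,
\end{equation}
where $\Lambda'$ is almost surely finite and depends neither on $n$ nor on $t$.

The vector $Z=\iota(\pi_t-\pi_t^n)$ is Gaussian. By \eqref{nondeg}, the trace $\sigma^2$ of its covariance is at least $c_0^2te_n^2$. Whatever the mean of $Z$, diagonalizing the covariance gives $\E\, e^{-\lambda|Z|^2}\leq(1+2\lambda\sigma^2)^{-1/2}$. Taking $\lambda=1/(2\theta^2\sigma^2)$, we get $\Prob(|Z|_V\leq\theta\sigma)\leq2\theta$ for every $\theta>0$.

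Given $\theta$, choose $L$ such that $\Prob(\Lambda'D_n>Le_n)\leq\theta$ for all $n$. Then choose $t\in(0,T]$ with $Lt\leq\frac12\theta c_0\sqrt t$. By \eqref{shorttime}, we have $|v_t-v_t^n|_V\geq\frac12\theta c_0\sqrt t\,e_n$ with probability at least $1-3\theta-o(1)$.
\end{proof}

Suppose that $q_0$ is bi-Lipschitz on $[0,1]^m$, that $p_0$ is bounded, and that $|f|$ is bounded below. The set of labels whose image lies within $\delta$ of $N$ given points has measure at most $CN\delta^m$. So any $q_0^n$ with $N$ values has $e_n\geq cN^{-1/m}$. Hence no consistent placement of the landmarks improves on the order $N^{-1/m}$.

\subsection{Sobolev kernels}
Let $V=H^s(\R^d,\R^d)$, with norm $|(1-\Delta)^{s/2}u|_{L^2}$. Theorem \ref{main} applies when $s>d/2+3$. The structure of these spaces allows us to treat the whole admissible range $s>d/2+1$. Let $\mc D^s$ be the group of $C^1$ diffeomorphisms in $\id+H^s$, which is open in $\id+H^s$. We use three known facts.
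\begin{itemize}
\item[(a)] $\mc D^s$ is a topological group that acts continuously on $H^s$ by composition \cite{IKT}.
\item[(b)] $G_\phi(X,X)=|X\circ\phi^{-1}|_V^2$ is a smooth strong Riemannian metric on $\mc D^s$ \cite{BEK}.
\item[(c)] The flow of any $v\in L^1([0,T],H^s)$ is a continuous path in $\mc D^s$ \cite[Section 4]{BV}.
\end{itemize}
By (b), the function $H(\phi,p)=\frac12G_\phi^{-1}(p,p)$ is smooth on $\mc D^s\times H^{-s}$. If $v$ is defined by the second line of \eqref{lifted}, then $H=\frac12|v|_V^2$ and $\partial_pH=v\circ\phi$. The kernel is $C^2$, and $\partial_\phi H=(Dv\circ\phi)^Tp$ when $p$ is a finite sum of Dirac masses. These sums are dense in $H^{-s}$, and we take this identity as the meaning of $(Dv\circ\phi)^Tp$ for all $p\in H^{-s}$.

\begin{theo}\label{sobolev}
Let $V=H^s$ with $s>d/2+1$. The conclusions of Theorem \ref{main} hold with $P=H^{-s}$, for any $\pi_0\in H^{-s}$, and with $\mc E=\sup_{t\leq T}(|\phi_t-\phi_t'|_{H^s}+|p_t-p_t'|_{H^{-s}})$.
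\end{theo}

\begin{proof}
The map $x\mapsto\delta_x$ is bounded and Lipschitz with values in the Hilbert space $H^{-s}$. So $\xi$ is a Brownian motion in $H^{-s}$, and it satisfies \eqref{noisediff}. The system \eqref{lifted} is now an integral equation on $\mc D^s\times H^{-s}$ with a smooth vector field and a continuous additive forcing. It has a unique maximal solution, which is adapted and defined on some interval $[0,\tau)$. The vector field is Lipschitz near any compact piece of the trajectory. So Gronwall's lemma gives the estimate (2) on every $[0,T]$ with $T<\tau$, and it remains to prove that $\tau=\infty$.

Fix $T$, and choose landmark data such that $\pi^n\to\pi$ uniformly on $[0,T]$ almost surely. By (c), their solutions are global in $\mc D^s\times H^{-s}$. By Proposition \ref{energy} and Fatou's lemma, $\liminf_n\sup_{t\leq T}|v_t^n|_V$ is almost surely finite. Since $|v_t^n|_V\to|v_t|_V$ for $t<\tau\wedge T$, the path $v$ is bounded on $[0,\tau\wedge T)$.

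Suppose that $\tau\leq T$. By (a) and (c), $\phi$ extends continuously to $[0,\tau]$. On this compact path, the operators $G_\phi^{\pm1}$ and their derivatives are bounded. Hence $p$ and $\partial_\phi H$ are bounded, so $p$ also extends continuously to $[0,\tau]$. This contradicts maximality.
\end{proof}

\section{Optimality of the regularity assumption}\label{counterexample}
We now show that $C^{2,1}$ cannot be replaced by $C^r$ with $r<3$. The mechanism is the following. A small piece of the shape is displaced by its own random momentum, so that its position and its momentum are correlated. Summed over many pieces, this correlation turns the force $Dv^Tp$ into a systematic force that involves $D^2v$. If $D^2v$ is only H\"older continuous, the shape obeys an equation like $\ddot Y=Y_+^\sigma$ with $\sigma<1$, for which uniqueness fails.

Let $M=[0,1)^m$ with the Lebesgue measure, and let $d=m+2$. Points of $\R^d$ are written $(x,y,z)\in\R^m\times\R\times\R$. The data are
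$$q_0(x)=(x,0,0)\,,\qquad p_0(x)=(0,1,12)\,\mathbf 1_{\{x_1\geq1/2\}}\,,\qquad f(x,y,z)=(0,0,z)\,,$$
so that $f$ is a constant projection matrix. The $n$-th approximation is the landmark system obtained by averaging the data on the dyadic cubes of side $2^{-n}$, as in \cite{Vialard}.

\begin{theo}\label{counter}
Let $2<r<3$ satisfy $4r(r-2)<m(3-r)$. There exist a Hilbert space $V\hookrightarrow C_b^r(\R^d,\R^d)$ and a number $\rho>0$ with the following property. Let $Y^n_t$ be the $y$-coordinate of $q_t^n(x)$, for a label $x$ with $\frac18<x_1<\frac14$. Then for large $n$, with probability at least $3/4$,
$$\sup_{t\leq2}|Y_t^n|\leq2\cdot16^{-n}\ \text{ if $n$ is even}\,,\qquad\sup_{t\leq2}|Y_t^n|\geq\rho\ \text{ if $n$ is odd}\,.$$
In particular, the approximations do not converge in law.
\end{theo}

The proof occupies the rest of this section.

\subsection{The space $V$}
Put $\alpha=r-2$. The hypothesis is exactly what allows us to choose $\gamma$ with
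$$\frac{2r}{1-\alpha}<\gamma<\frac{4r+m/2}{2-\alpha}\,.$$
Let $4\epsilon=\min\big(1,\ \gamma\alpha,\ 4r+m/2-\gamma(2-\alpha)\big)$. The lower bound on $\gamma$ implies $\gamma>4$ and $2r+m/2-\gamma\geq4\epsilon$. It also allows us to fix an integer $A\geq2$ and a number $\sigma\in(0,1)$ such that
\begin{equation}\label{sigma}
2r+\gamma\alpha+1/A<\gamma\sigma\,.
\end{equation}
In this section $k$ is an integer index. We set $\ell_k=2^{-Ak}$ and $\rho_k=\ell_k^\gamma$ for $k\geq k_0$, where $k_0\geq3$ will be taken large. Constants depend neither on $k_0$ nor on $n$.

Let $I_k$ be the set of dyadic cubes of side $\ell_k$ in $M\cap\{2^{-k-1}\leq x_1<2^{-k}\}$. It has $2^{-k-1}\ell_k^{-m}$ elements. Let $\psi:\R^m\to[0,1]$ be smooth, positive on $(0,1)^m$ and zero elsewhere. Let $\psi_i$ be its copy rescaled to the cube $i$.

Let $g$ be smooth and nondecreasing, zero on $(-\infty,\frac12]$ and constant near $+\infty$, with $g'\geq1$ on $[1,2^{A\gamma}]$. Let $\omega\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. We define
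$$g_k(y)=\rho_k^{1+\alpha}g(y/\rho_k)\,,\qquad G_k(y)=\omega(y)\int_0^yg_k\,,\qquad h(x,y)=-\sum_{k\geq k_0}\sum_{i\in I_k}\psi_i(x)G_k(y)\,.$$
Finally, let $\lambda\in C^3_b(\R)$ equal $1$ on $[0,\frac14]$, and equal $\sum_{l\geq1}(-16)^{-l}\cos(2^{l+1}\pi x_1)$ on $[\frac12,1]$. We let $V$ be the Hilbert space with orthonormal basis
$$e_1=\lambda(x_1)\,\partial_y\,,\qquad e_2=(1+h(x,y))\,\partial_z\,,\qquad b_i=\ell_k^r\,\psi_i(x)(\partial_y+\partial_z)\quad(i\in I_k,\ k\geq k_0)\,.$$
A square-summable combination of these fields vanishes only if its coefficients do, as one sees by evaluating first at $x_1=3/16$.

The $b_i$ are uniformly bounded in $C^r_b$. Since $\rho_k\leq\ell_k^4$, the derivatives of $\psi_iG_k$ are $O(\rho_k^\alpha)$ up to order two and $O(\rho_k^{\alpha-1})$ at order three. So these functions are also uniformly bounded in $C_b^r$. The cubes are disjoint, hence $V\hookrightarrow C^r_b$. In particular the kernel is $C^2$, and Proposition \ref{energy} applies.

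\subsection{The landmark equations}
The landmarks start at the points $(x_j,0,0)$, where the $x_j$ are the centers of the cubes of side $2^{-n}$. No field has an $x$-component, so the $x_j$ do not move. No field depends on $z$, so $p_j^z=p_j^z(0)+W_j$, where the $W_j$ are independent Brownian motions of variance $2^{-nm}t$.

If $Ak>n$, no $x_j$ lies in the interior of a cube of $I_k$. So only the levels $k_0\leq k\leq k_n=\lfloor n/A\rfloor$ play a role, and all sums over $k$ below are restricted to them. For $x_j$ in the cube $i$, we write $j\in i$ and $\psi_j=\psi_i(x_j)$. We set
$$U_i=\sum_{j\in i}\psi_jW_j\,,\qquad\tilde U_i=\sum_{j\in i}\psi_j^2W_j\,,\qquad R_i=\sum_{j\in i}\psi_jp_j^y\,.$$

Write $v=ae_1+ce_2+\sum c_ib_i$, and let $Y_t=\int_0^ta$. This is the quantity $Y_t^n$ of the theorem. For $i\in I_k$ we have $c_i=\ell_k^r(U_i+R_i)$. For $j\in i$, the $y$-coordinate of the landmark is
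$$y_j=Y+\psi_j\theta_i\,,\qquad\theta_i(t)=\ell_k^{2r}\int_0^t(U_i+R_i)\,ds\,.$$
As long as these $y_j$ stay in $(-1,1)$, we have $\dot p_j^y=c\,\psi_jg_k(y_j)W_j$. The other $p_j^y$ are constant. Therefore
\begin{gather}
\ddot Y=c\sum_kF_k\,,\qquad F_k=\sum_{i\in I_k}\sum_{j\in i}\psi_jg_k(y_j)W_j\,,\qquad\dot R_i=c\sum_{j\in i}\psi_j^2g_k(y_j)W_j\,,\label{Yeq}\\
c=6+\sum_jW_j-\sum_k\sum_{i\in I_k}\sum_{j\in i}\psi_jG_k(y_j)W_j\,.\label{ceq}
\end{gather}
The initial velocity $s_n=\dot Y(0)$ is the midpoint sum of $\lambda$ on $[\frac12,1]$. At the midpoints, $\cos(2^{l+1}\pi x_1)$ averages to $0$ for $l<n$, equals $-1$ for $l=n$, and equals $1$ for $l>n$. Hence
$$s_n=-\tfrac9{17}\,(-16)^{-n}\,.$$

\subsection{A likely event}
For $i\in I_k$, let
$$Z_i=\int_0^1\sup_{t\leq2}\Big|\sum_{j\in i,\ \psi_j>s}W_j(t)\Big|\,ds\,.$$
If $\Phi\in C^1([0,1])$ and $\Phi(0)=0$, then $\Phi(\psi_j)=\int_0^1\Phi'(s)\mathbf 1_{\{s<\psi_j\}}\,ds$. It follows that
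\begin{equation}\label{cake}
\Big|\sum_{j\in i}\Phi(\psi_j)W_j(t)\Big|\leq|\Phi'|_\infty Z_i\qquad(t\leq2)\,.
\end{equation}
This holds pathwise, so $\Phi$ may be random. Let $m_k=2^{-nm}\sum_{i\in I_k}\sum_{j\in i}\psi_j^3$. The dyadic midpoint sums of $\psi^3$ are positive and have a positive limit, so $m_k\geq2^{-k}/C$.

Let $\Omega_n$ be the event on which $\sup_{t\leq2}|\sum_jW_j|\leq4$ and, for all $k_0\leq k\leq k_n$ and $t\leq2$,
\begin{equation}\label{good}
\begin{gathered}
\max_{i\in I_k}Z_i\leq\ell_k^{m/2-\epsilon}\,,\qquad\Big|\sum_{i\in I_k}U_i(t)\Big|\leq\ell_k^{-\epsilon}\,,\\
\Big|\sum_{i\in I_k}\tilde U_i(t)\int_0^tU_i\,ds-\tfrac12m_kt^2\Big|\leq\ell_k^{m/2-\epsilon}\,.
\end{gathered}
\end{equation}

\begin{lm}
If $k_0$ is large, then $\Prob(\Omega_n)\geq3/4$ for all $n$.
\end{lm}

\begin{proof}
By Doob's inequality, the condition on $\sum_jW_j$ fails with probability at most $1/8$. For every $l\geq2$ we have $|Z_i|_{L^l(\Omega)}\leq C_l\,\ell_k^{m/2}$. A union bound with $l\epsilon\geq m+1$ shows that the first condition in \eqref{good} fails with probability at most $C\ell_k$. The second fails with probability at most $C\ell_k^{2\epsilon}$, by Doob's inequality.

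The expression in the third condition equals
$$\sum_{i\in I_k}\int_0^t\big(U_i\tilde U_i-\E\, U_i\tilde U_i\big)\,ds+\sum_{i\in I_k}\int_0^t\Big(\int_0^sU_i\Big)\,d\tilde U_i(s)\,.$$
Each sum has at most $\ell_k^{-m}$ independent centered terms, of size $O(\ell_k^m)$ in $L^2(\Omega)$. We apply Minkowski's inequality to the first sum and Doob's inequality to the second. The supremum in $t$ is then $O(\ell_k^{m/2})$ in $L^2(\Omega)$, so this condition fails with probability at most $C\ell_k^{2\epsilon}$. The sum of these bounds over $k\geq k_0$ is less than $1/8$ for large $k_0$.
\end{proof}

\subsection{The effective equation}
\begin{lm}\label{effective}
Let $k_0$ be large. On $\Omega_n$, for $t\leq2$ and until $|Y|$ reaches $\rho_{k_0}$, we have $1\leq c\leq11$ and
$$\Big|\ddot Y-\tfrac12c\,t^2\sum_km_k\ell_k^{2r}g_k'(Y)\Big|\leq\tfrac14\max(Y,0)\,.$$
\end{lm}

\begin{proof}
Let $\tau$ be the first time at which $t=2$, or $|Y|=\rho_{k_0}$, or $|c|=12$, or $|\theta_i|=\rho_k/4$ for some $k$ and some $i\in I_k$. We work on $[0,\tau]$, where \eqref{Yeq} and \eqref{ceq} are valid. We write $\ell,\rho$ for $\ell_k,\rho_k$, and we use $|g_k^{(l)}|\leq C\rho^{1+\alpha-l}$ for $l\leq2$.

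By \eqref{cake}, $|U_i|+|\tilde U_i|\leq3Z_i$. Applying \eqref{cake} to $\Phi(s)=s^2g_k(Y+s\theta_i)$ gives $|R_i|\leq C\rho^{1+\alpha}Z_i$. Hence
\begin{equation}\label{theta}
\theta_i=\ell^{2r}\Big(\int_0^tU_i\,ds+O(\rho^{1+\alpha}Z_i)\Big)\,,\qquad|\theta_i|\leq C\ell^{2r+m/2-\epsilon}\leq C\rho\,\ell^{3\epsilon}\,.
\end{equation}
Next we apply \eqref{cake} to $\Phi(s)=s\,[G_k(Y+s\theta_i)-G_k(Y)]$. The contribution of level $k$ to \eqref{ceq} is at most
$$|G_k(Y)|\,\Big|\sum_iU_i\Big|+C\rho^{1+\alpha}\sum_i|\theta_i|Z_i\leq C\rho^{1+\alpha}\big(\ell^{-\epsilon}+\ell^{2r-2\epsilon}\big)\leq C\rho\,.$$
For large $k_0$ we thus have $1\leq c\leq11$ and $|\theta_i|\leq\rho_k/8$. So $\tau$ is either $2$ or the time at which $|Y|$ reaches $\rho_{k_0}$.

Finally we take $\Phi(s)=s\,[g_k(Y+s\theta_i)-g_k(Y)-s\theta_ig_k'(Y)]$, for which $|\Phi'|\leq C\rho^{\alpha-1}\theta_i^2$. This gives
$$F_k=g_k(Y)\sum_iU_i+g_k'(Y)\sum_i\theta_i\tilde U_i+O\Big(\rho^{\alpha-1}\sum_i\theta_i^2Z_i\Big)\,.$$
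By \eqref{good} and \eqref{theta}, the difference $F_k-\frac12t^2m_k\ell^{2r}g_k'(Y)$ is bounded by a constant times
$$\rho^{1+\alpha}\ell^{-\epsilon}+\rho^\alpha\ell^{2r+m/2-\epsilon}+\rho^{1+2\alpha}\ell^{2r-2\epsilon}+\rho^{\alpha-1}\ell^{4r+m/2-3\epsilon}\,.$$
By the choice of $\epsilon$, each of these four terms is at most $\rho\,\ell^\epsilon$. If $Y\leq\rho/4$, then $y_j\leq\rho/2$ at this level, so $F_k$ and $g_k'(Y)$ both vanish. In all cases the difference is thus at most $C\ell_k^\epsilon\max(Y,0)$. We sum over $k\geq k_0$ and take $k_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We take $\rho=\rho_{k_0}$ and work on $\Omega_n$, with $n$ large.

If $n$ is even, then $s_n<0$. By Lemma \ref{effective}, $\ddot Y=0$ as long as $Y\leq0$. So $Y_t=s_nt$ on $[0,2]$, which is the first claim.

If $n$ is odd, then $s_n>0$. Suppose that $|Y|<\rho$ on $[0,2]$. Since $g_k'\geq0$, Lemma \ref{effective} gives $\ddot Y\geq-Y/4$ as long as $Y\geq0$. Hence $\dot Y\sin(t/2)-\frac12Y\cos(t/2)$ is nondecreasing, and it starts from $0$. It follows that $Y_t\geq2s_n\sin(t/2)$ and $\dot Y_t>0$ on $(0,2]$. In particular $Y_1\geq s_n/2\geq\rho_{k_n}$, because $\gamma>4$.

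So at each time $t\in[1,2]$ we have $\rho_k\leq Y_t\leq\rho_{k-1}$ for some $k_0<k\leq k_n$. For this $k$ we have $g_k'(Y)\geq\rho_k^\alpha$. By \eqref{sigma}, if $k_0$ is large,
$$\ddot Y\geq C^{-1}\ell_k^{2r+\gamma\alpha+1/A}-Y/4\geq Y^\sigma\,.$$
We multiply by $\dot Y$ and integrate from $t=1$ to get
$$\dot Y^2\geq Y^{1+\sigma}-Y_1^{1+\sigma}\geq(Y-Y_1)^{1+\sigma}\,.$$
Therefore
$$1=\int_{Y_1}^{Y_2}\frac{dY}{\dot Y}\leq\int_0^{\rho_{k_0}}u^{-(1+\sigma)/2}\,du\,.$$
Since $\sigma<1$, this is false for large $k_0$. So $|Y|$ reaches $\rho$ by time $2$.
\end{proof}

\section{Conclusion and open perspectives}\label{conclusion}
The second-order model is well-posed for $C^{2,1}$ vector fields, whatever the shape and the measure that carries the noise, and no smaller H\"older exponent works in all dimensions. For the usual smooth kernels, the landmark error has the order of the quantization error of the initial shape. Sobolev kernels need nothing beyond admissibility.

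Three questions remain. First, we have not found the critical exponent for a fixed shape dimension $m$. It lies between $3$ and the positive root of $4r(r-2)=m(3-r)$, which tends to $3$ as $m\to\infty$. Second, the noise in Theorem \ref{counter} acts in a single direction. A noise acting in all directions may have a regularizing effect, and the threshold for scalar $f$ may then be lower. Third, our argument is pathwise because the noise is additive. It does not cover the state-dependent coefficients that are also considered in \cite{Vialard}.

\end{document}
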